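\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\brank}{b\text{-}rank}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\gdeg}{gdeg}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\bdc}{\overline{\dc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{Bi-polynomial rank, gradient degree\\ and determinantal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yabe bounded the determinantal complexity of a polynomial from below by the bi-polynomial rank of a Taylor coefficient of degree $2k$, losing a factor $4^{k-1}$ and an additive term. We remove the factor over every field. At a smooth zero the additive term also disappears, once the coefficient is taken modulo those of degree less than $k$. The resulting leading constant is optimal: for forms of degree $2k$ in $D$ variables, the two quantities agree up to $O_k(D^{k-1})$.

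We also prove that, for $d\ge100$, the $d\times d$ permanent has border determinantal complexity at least $d^3/1800$ in characteristic zero and at least $d^3/12000$ in every odd characteristic. This improves the recent cubic bounds by a factor of more than $8000$ and removes their dependence on the odd characteristic. These two bounds are asymptotically weaker than the superpolynomial bounds announced in late 2026, which come without a starting value of $d$.
\end{abstract}

\section{Introduction}

For a $d\times d$ matrix $X=(x_{ij})$ of variables, put
\[
\det(X)=\sum_{\pi\in\mathfrak S_d}\sign(\pi)\prod_{i=1}^d x_{i,\pi(i)},
\qquad
\perm_d(X)=\sum_{\pi\in\mathfrak S_d}\prod_{i=1}^d x_{i,\pi(i)}.
\]
The permanent vs.\ determinant problem of Valiant~\cite{Val} asks how large a determinant must be to express $\perm_d$. Throughout, $K$ is a field, $K[x]=K[x_1,\dots,x_D]$, and $[a,b]=\{a,a+1,\dots,b\}$.

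\begin{df}
The \emph{determinantal complexity} $\dc(p)$ of $p\in K[x]$ is the least $n$ such that $p$ is the determinant of an $n\times n$ matrix of polynomials of degree at most one. The \emph{border determinantal complexity} $\bdc(p)$ is the least $n$ such that $p$ lies in the Zariski closure of these determinants, taken over the algebraic closure of $K$.
\end{df}

We have $\bdc(p)\le\dc(p)$, and neither quantity increases under an affine substitution of the variables. The conjecture behind Yabe's paper~\cite{Yabe} is the following.

\begin{cnj}\label{cnj}
If $\operatorname{char}K\ne2$, then $\dc(\perm_d)=d^{\,\omega(\log d)}$.
\end{cnj}

Mignon and Ressayre~\cite{MR} proved $\dc(\perm_d)\ge d^2/2$ in characteristic zero. Quadratic bounds followed in odd characteristic~\cite{CCL} and for $\bdc$~\cite{LMR}. Yabe obtained $\dc(\perm_d)\ge(d-1)^2+1$ over the reals, and Ju~\cite{Ju} recently obtained $\bdc(\perm_d)\ge\lceil2(d-2)(d-3)/3\rceil+1$ over $\mathbb C$. For large $d$, the best bounds with explicit constants known to us are cubic. Here $\ee$ is Euler's number.

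\begin{thm}[OpenAI~\cite{OAI}, Sheshadri~\cite{ShOdd}]\label{thm:old}
Over $\mathbb C$, $\bdc(\perm_d)\ge d^3/(5529600\,\ee)$ for $d\ge1408$. In odd characteristic $\ell$, $\bdc(\perm_d)\ge d^3/(270\,\ee\,(5\ell+38)^3)$ for $d\ge128(5\ell+38)$.
\end{thm}

Superpolynomial lower bounds have since been announced by Anthropic and by OpenAI (see~\cite{OAI2} and the account in~\cite[Section 1.1.1]{Ju}). According to~\cite{Ju}, they hold for all sufficiently large $d$, with no starting value specified. We have not checked those proofs, and we do not use them.

\paragraph{Our contribution.}
We first bring the main theorem of~\cite{Yabe} to a sharp form. Write $K[x]^{(k)}$ for the space of forms of degree $k$, and put
\[
s_k=\dim K[x]^{(k)}=\binom{D+k-1}{k},\qquad
\sigma_k=s_1+\dots+s_{k-1}=\binom{D+k-1}{k-1}-1 .
\]

\begin{df}[Yabe~\cite{Yabe}]
The \emph{bi-polynomial rank} $\brank(F)$ of $F\in K[x]^{(2k)}$ is the least $w$ such that $F=f_1g_1+\dots+f_wg_w$ with all $f_i,g_i\in K[x]^{(k)}$.
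\end{df}

Let $p_{x_0}^{(j)}$ be the part of degree $j$ of $p_{x_0}(x)=p(x+x_0)$. The \emph{multiplicity} of $p\neq0$ at $x_0$ is the least $j$ with $p_{x_0}^{(j)}\ne0$. Yabe's theorem~\cite[Theorem 1.5]{Yabe} states that, at every zero $x_0$ of $p$ and for $k\in[1,D]$,
\begin{equation}\label{eq:yabe}
\dc(p)\ \ge\ 4^{-(k-1)}\brank(p_{x_0}^{(2k)})-2(k-1)D^{k-1}.
\end{equation}
Our main theorem replaces the factor $4^{-(k-1)}$ by $1$.

\begin{thm}\label{thm:main}
Let $K$ be any field, let $x_0\in K^D$ be a zero of $p\in K[x]\setminus\{0\}$ of multiplicity $\mu$, and let $k\ge1$.
\begin{enumerate}
\item[(i)] We have $\dc(p)\ge\brank(p_{x_0}^{(2k)})-\min\{\mu,2k\}\,\sigma_k$.
\item[(ii)] If $\mu=1$, then $\dc(p)\ge\brank(F)$ for some $F\in K[x]^{(2k)}$ congruent to $p_{x_0}^{(2k)}$ modulo the ideal $(p_{x_0}^{(1)},\dots,p_{x_0}^{(k-1)})$.
\end{enumerate}
\end{thm}

Part (i) implies \eqref{eq:yabe}, because $\sigma_k\le(k-1)D^{k-1}$ and $k\le4^{k-1}$. Since $\brank\le D^k$, inequality \eqref{eq:yabe} is empty once $k\ge2$ and $4^{k-1}\ge D$, so it cannot reach Conjecture~\ref{cnj}. Part (ii) has no error term for any $k$.

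For forms there is a matching upper bound. Thus the bi-polynomial rank determines the determinantal complexity up to an additive error.

\begin{thm}\label{thm:forms}
Every nonzero $F\in K[x]^{(2k)}$ satisfies
\[
\brank(F)-2k\sigma_k\ \le\ \dc(F)\ \le\ \brank(F)+2\sigma_k+1 .
\]
\end{thm}

In Section~\ref{sec:sharp} we deduce that the coefficient $1$ in Theorem~\ref{thm:main}(i) is optimal for every $k$. We also show that for $k=2$ the error term has the optimal order.

Our second result concerns the permanent, and is proved by a different method.

\begin{thm}\label{thm:perm}
For every $d\ge100$,
\[
\dc(\perm_d)\ \ge\ \bdc(\perm_d)\ \ge\
\begin{cases}
d^3/1800&\text{if }\operatorname{char}K=0,\\
d^3/12000&\text{if }\operatorname{char}K\text{ is odd}.
\end{cases}
\]
\end{thm}

Both bounds exceed those of Theorem~\ref{thm:old} by a factor of more than $8000$, and the second is uniform in the characteristic. The first exceeds Ju's bound for $d\ge1200$ and Yabe's real bound for $d\ge1800$, whereas Theorem~\ref{thm:old} overtakes them only beyond $d=10^7$. Theorem~\ref{thm:perm} falls short of the announced superpolynomial bounds as $d\to\infty$. What it improves is the best bound known to us at a specified $d$ in these ranges.

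\paragraph{Bounding $\dc(\perm_d)$ via gradient degree.}
A small determinant cannot have many points with a prescribed tangent direction. The number of such points multiplies when polynomials in disjoint variables are added. The new ingredient is that a permanent holds many disjoint copies of a polynomial, at the cost of only one or two rows per copy.

\begin{prop}\label{prop:sum}
Let $P\ne0$ be a symmetric multiaffine polynomial in $a\ge2$ variables, and let $r\ge1$. Let $Z_1,\dots,Z_r$ be disjoint $a$-tuples of variables, and let $t$ be one more variable. Then
\[
\bdc\bigl(t+P(Z_1)+\dots+P(Z_r)\bigr)\le\bdc(\perm_d)
\]
if $\operatorname{char}K=0$ and $d\ge3a+r$, or if $\operatorname{char}K$ is odd and $d\ge5a+2r+2$.
\end{prop}

\paragraph{Related work.}
The bi-polynomial rank is a case of the degree-restricted strength of~\cite{GGIL}. Ikenmeyer and Landsberg~\cite{IL} converted determinantal representations whose constant part has corank one into algebraic branching programs. Chatterjee, Kumar and Volk~\cite{CKV} proved that a form of degree $j$ with $\dc=n$ has a homogeneous branching program of size $O(j^5n)$, and of width $n-1$ for most forms. So for forms, the lower bound of Theorem~\ref{thm:forms} was known up to a factor polynomial in $k$, with no additive term, and it was known for most forms. Theorem~\ref{thm:main} covers all polynomials and all zeros. Its proof truncates the Schur complement expansion that underlies those papers, and needs none of the clow sequences of~\cite{Yabe}.

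The count of kernel vectors in Section~\ref{sec:count} is due to Sheshadri~\cite{ShSum,ShOdd}, Kumar and Volk~\cite{KV}, and OpenAI~\cite{OAI}. We reprove the version we need. Such counts cannot go beyond cubic order for the permanent~\cite{ShCeil}. The papers~\cite{OAI,ShOdd} apply the count to a smooth form that they construct using families of plane curves. Proposition~\ref{prop:sum} replaces that construction.

Our proof borrows three older devices: cancellation gadgets in the style of Valiant~\cite{Val}, the expansion of a permanent of low rank (compare Barvinok~\cite{Bar}), and degeneration to a diagonal by convex weights (compare Strassen~\cite{Str}). The B\'ezout number in Section~\ref{sec:P} also counts totally mixed Nash equilibria~\cite{MM}.

\paragraph{Organization.}
Section~\ref{sec:basic} compares the bi-polynomial rank with ideals and branching programs, and derives Theorem~\ref{thm:forms} and the sharpness statements. Section~\ref{sec:perm} proves Proposition~\ref{prop:sum} and Theorem~\ref{thm:perm}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

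\section{Basic properties of b-rank}\label{sec:basic}

\subsection{b-rank of a form in an ideal}

\begin{lem}\label{lem:ideal}
Let $h_1,\dots,h_m$ be forms of degrees $d_1,\dots,d_m\le k$. If $F\in K[x]^{(2k)}$ lies in the ideal $(h_1,\dots,h_m)$, then $\brank(F)\le\sum_i s_{k-d_i}$.
\end{lem}
\begin{proof}
Write $F=\sum_ih_iG_i$ with $G_i\in K[x]^{(2k-d_i)}$. Next write $G_i=\sum_u uG_{i,u}$, where $u$ runs over the monomials of degree $k-d_i$ and $G_{i,u}\in K[x]^{(k)}$. Then $F=\sum_{i,u}(h_iu)\,G_{i,u}$.
\end{proof}

\subsection{b-rank and arithmetic branching programs}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
The lower bound is Theorem~\ref{thm:main}(i) at $x_0=0$. For the upper bound, let $F=\sum_{i=1}^wf_ig_i$ with $w=\brank(F)$. We build a directed graph with layers $0,\dots,2k$. For $j<k$, each of the layers $j$ and $2k-j$ is a copy of the set of monomials of degree $j$. Layer $k$ is $[1,w]$.

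For each monomial $u$ of degree in $[1,k-1]$, choose a variable $x_l$ dividing $u$. Add an edge $u/x_l\to u$ in the first half and an edge $u\to u/x_l$ in the second half, both labeled $x_l$. Write $f_i=\sum_uu\,f_{i,u}$ and $g_i=\sum_uu\,g_{i,u}$, where $u$ has degree $k-1$ and $f_{i,u},g_{i,u}$ are linear. Add edges $u\to i$ and $i\to u$ with these labels. The products of the labels along the paths from layer $0$ to layer $2k$ add up to $F$.

There are $w+2\sigma_k$ inner vertices. Let $M$ be their nilpotent weighted adjacency matrix. Let $b$ list the labels leaving the source, and let $c$ list the labels entering the sink. Then
\[
\det\begin{pmatrix}0&-b^\top\\ c&I-M\end{pmatrix}=b^\top(I-M)^{-1}c=F .\qedhere
\]
\end{proof}

\subsection{Sharpness of the bound}\label{sec:sharp}

\begin{prop}
Let $K$ be algebraically closed.
\begin{enumerate}
\item[(i)] For fixed $k$ and generic $F\in K[x]^{(2k)}$, we have $\dc(F)/\brank(F)\to1$ as $D\to\infty$.
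\item[(ii)] For each $q\ge1$ there is a polynomial $p$ in $D=3q^2+1$ variables, of multiplicity one at $0$, with $\dc(p)\le3q+1$ and $\brank(p_0^{(4)})\ge(D-1)/16$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The forms of bi-polynomial rank at most $w$ are the image of a polynomial map defined on $K^{2ws_k}$. So a generic $F$ has $\brank(F)\ge s_{2k}/(2s_k)=\Omega(D^k)$, as in~\cite[Section 2.2]{Yabe}. Since $\sigma_k=O(D^{k-1})$, the claim follows from Theorem~\ref{thm:forms}.

(ii) Take a variable $y$ and three $q\times q$ matrices $X_1,X_2,X_3$ of variables. Put
\[
p=y\det\begin{pmatrix}I&X_1&0\\0&I&X_2\\X_3&0&I\end{pmatrix}=y\det(I+X_1X_2X_3).
\]
Then $\dc(p)\le3q+1$ and $p_0^{(4)}=y\,G$, where $G=\tr(X_1X_2X_3)$. Suppose that $yG$ is a sum of $w$ products of quadratic forms. Taking the coefficient of $y$ writes $G$ as a sum of $2w$ products of a linear and a quadratic form.

The common zeros of these $4w$ forms have codimension at most $4w$. All partial derivatives of $G$ vanish there, so $X_1X_2=0$ there. The part of $\{X_1X_2=0\}$ on which $X_1$ has rank $j$ has codimension $(q-j)^2+jq\ge3q^2/4$. Hence $w\ge3q^2/16$.
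\end{proof}

\section{Lower bounds of $\dc(\perm_d)$ by gradient degree}\label{sec:perm}

By the definition of $\bdc$, we may assume in this section that $K$ is algebraically closed. We also assume $\operatorname{char}K\ne2$.

\subsection{Gradient degree of a determinant}\label{sec:count}

A solution of $M$ polynomial equations in $M$ unknowns is \emph{simple} if the Jacobian matrix is invertible there. Equivalently, it is a reduced isolated point of the solution scheme. We use two standard facts, valid in every characteristic.

\begin{fct}\label{fct}
(a) Suppose that the coefficients of a square system depend polynomially on a point of an affine space. Then the points for which there are at least $\delta$ simple solutions form a Zariski open set.

(b) Split the unknowns into groups of sizes $M_1,\dots,M_l$, and let equation $i$ have degree at most $d_{ij}$ in group $j$. Let $B$ be the coefficient of $h_1^{M_1}\cdots h_l^{M_l}$ in $\prod_i\sum_jd_{ij}h_j$. Then there are at most $B$ simple solutions. There are exactly $B$ if all solutions are simple and the homogenized system has no solution at infinity in $\prod_j\mathbb P^{M_j}$.
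\end{fct}

Part (a) holds because the scheme of $\delta$-tuples of distinct simple solutions is \'etale over the parameter space, and \'etale maps are open. Part (b) is the multihomogeneous B\'ezout theorem (see~\cite{Ful}). Its inequality follows from (a) by passing to a general system with the same degrees.

For $f\in K[z_1,\dots,z_N]$, let the \emph{gradient degree} $\gdeg(f)$ be the largest number of simple solutions of $\nabla f=\xi$, over all $\xi\in K^N$. If $f$ and $f'$ have disjoint variables, then clearly
\begin{equation}\label{eq:mult}
\gdeg(f+f')\ge\gdeg(f)\gdeg(f').
\end{equation}

\begin{prop}\label{prop:count}
Let $f\in K[z_1,\dots,z_N]$ have degree at least two, and let $t$ be a new variable. Then
\[
\bdc(t+f)\ge\frac{N+1}{4\ee}\,\gdeg(f)^{1/(N+1)} .
\]
\end{prop}
\begin{proof}
Put $m=\bdc(t+f)\ge2$ and $\delta=\gdeg(f)$, and choose $\xi$ attaining $\delta$. For a polynomial $g(t,z)$ of degree at most $m$, consider the system
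\begin{equation}\label{eq:sys}
g=0,\qquad \partial_{z_i}g=\xi_i\,\partial_tg\quad(i\in[1,N]).
\end{equation}
For $g=t+f$ it has $\delta$ simple solutions. By Fact~\ref{fct}(a), it also has at least $\delta$ simple solutions for some $g=\det A$, where $A=A_*+tA_0+\sum_iz_iA_i$ has size $m$. Fix $\delta$ of them.

At a simple solution we have $g=0$ and $\nabla g\ne0$, so $A$ has rank exactly $m-1$ there. Multiply $A$ on both sides by general constant matrices of determinant one. We may then assume that its leading minor $\Delta$ of size $m-1$ is nonzero at all $\delta$ points.

Introduce unknown vectors $u=(u_1,\dots,u_{m-1},1)^\top$ and $v=(v_1,\dots,v_{m-1},1)^\top$, and consider the square system
\begin{equation}\label{eq:lift}
Av=0,\qquad (u^\top A)_j=0\ \ (j<m),\qquad u^\top(A_i-\xi_iA_0)v=0\ \ (i\in[1,N]).
\end{equation}
Where $\Delta\ne0$, the equations $(Av)_j=(u^\top A)_j=0$ with $j<m$ determine $u$ and $v$ as regular functions of $(t,z)$. For these functions, $Av=h\be_m$ and $u^\top A=h\be_m^\top$, where $h=g/\Delta$ and $\be_m$ is the last unit vector.

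Differentiate $h=u^\top Av$. The last coordinates of $u$ and $v$ are constant, so $\partial h=u^\top(\partial A)v$ for each partial derivative $\partial$. Moreover $\partial h\equiv(\partial g)/\Delta$ modulo $g$. Hence \eqref{eq:sys} and \eqref{eq:lift} define isomorphic schemes over $\{\Delta\ne0\}$, and \eqref{eq:lift} has at least $\delta$ simple solutions.

Apply Fact~\ref{fct}(b) to the groups $(t,z)$, $u$ and $v$. It bounds $\delta$ by the coefficient of $h_1^{N+1}h_2^{m-1}h_3^{m-1}$ in $(h_1+h_3)^m(h_1+h_2)^{m-1}(h_2+h_3)^N$. Setting $h_2=h_3=1$ gives
\[
\delta\le2^N\binom{2m-1}{N+1}\le\Bigl(\frac{4\ee m}{N+1}\Bigr)^{N+1}.\qedhere
\]
\end{proof}

\subsection{Gradient degree of symmetric multiaffine polynomials}\label{sec:P}

The symmetric multiaffine polynomials in $z_1,\dots,z_a$ are exactly the polynomials
\[
P_{\cL}(z)=\cL\Bigl(\prod_{i=1}^a(\tau+z_i)\Bigr),
\]
where $\cL$ is a linear functional on the polynomials in $\tau$ of degree at most $a$. Let $\der(a)$ be the number of permutations of $[1,a]$ without a fixed point.

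\begin{lem}\label{lem:P}
If $a\ge2$ and $a-1\ne0$ in $K$, then $\gdeg(P_{\cL})\ge\der(a)$ for some $\cL$.
\end{lem}
\begin{proof}
Homogenize $\nabla P_{\cL}=\xi$ on $(\mathbb P^1)^a$, writing $z_i=\beta_i/\alpha_i$. The equations become
\[
\cL\Bigl(\prod_{i\ne j}(\alpha_i\tau+\beta_i)\Bigr)=\xi_j\prod_{i\ne j}\alpha_i\qquad(j\in[1,a]).
\]
The number $B$ of Fact~\ref{fct}(b) is the coefficient of $h_1\cdots h_a$ in $\prod_j\sum_{i\ne j}h_i$, which is $\der(a)$. We check the two conditions for equality when $(\cL,\xi)$ is generic.

Take a point at infinity, so that $I=\{i:\alpha_i=0\}$ is nonempty. Normalize $\beta_i=1$ for $i\in I$ and $\alpha_i=1$ for $i\notin I$. Put $E=\prod_{i\notin I}(\tau+z_i)$, and let $\zeta_1,\dots,\zeta_\rho$ be the distinct values of the $z_i$ with $i\notin I$. An equation with $j\in I$ prescribes $\cL(E)$. The equations with $j\notin I$ say that $\cL(E/(\tau+\zeta_l))=0$ for all $l\in[1,\rho]$.

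These $\rho+1$ polynomials in $\tau$ are linearly independent, as one sees on dividing them by $E$. So the point is a solution only for pairs $(\cL,\xi)$ in a set of codimension at least $\rho+1$. The points with a given $I$ and a given pattern of equalities among the $z_i$ form a variety of dimension $\rho$. There are finitely many such varieties. Hence a generic pair has no solution at infinity.

If $\cL$ is evaluation at $\tau=0$, then $P_{\cL}=z_1\cdots z_a$. Its Hessian determinant at $(1,\dots,1)$ is $(-1)^{a-1}(a-1)\ne0$. So the pairs $(\cL,z)$ with singular Hessian form a proper closed subset of an affine space of dimension $2a+1$. Their image under $(\cL,z)\mapsto(\cL,\nabla P_{\cL}(z))$ is therefore not dense. Hence all solutions are simple for a generic pair $(\cL,\xi)$.
\end{proof}

\subsection{Direct sums inside the permanent}

We compute permanents in the algebra $K[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$. A row $(c_1,\dots,c_n)$ is identified with the linear form $\sum_jc_jy_j$. The permanent is then the coefficient of $y_1\cdots y_n$ in the product of the rows. For two of the variables $y,y'$ and any linear forms $A,B$,
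\begin{equation}\label{eq:gadget}
\Bigl(y+y'+\frac{A-B}2\Bigr)\Bigl(y-y'+\frac{A+B}2\Bigr)=yA+y'B+\frac{A^2-B^2}4 .
\end{equation}

\begin{lem}\label{lem:two}
Let $\operatorname{char}K=0$, and let $\cL$ be a linear functional on the polynomials in $\tau$ of degree at most $m$. There are $\gamma,\gamma'\in K^m$ such that, for all $\alpha,\beta\in K^m$,
\[
\perm\bigl(\alpha_j\gamma_l+\beta_j\gamma'_l\bigr)_{j,l\in[1,m]}=\cL\Bigl(\prod_{j=1}^m(\alpha_j\tau+\beta_j)\Bigr).
\]
\end{lem}
\begin{proof}
Write $\prod_j(\alpha_j\tau+\beta_j)=\sum_iE_i\tau^i$ and $\prod_l(\gamma_l\tau+\gamma'_l)=\sum_iG_i\tau^i$. Exactly $i!\,(m-i)!$ permutations map a given set of $i$ rows onto a given set of $i$ columns. So the permanent equals $\sum_ii!\,(m-i)!\,E_iG_i$. Since $K$ is algebraically closed, we can choose $\gamma,\gamma'$ so that $G_i=\cL(\tau^i)/(i!\,(m-i)!)$ for all $i$.
\end{proof}

Call an $a$-linear form $T(v_1,\dots,v_a)$ \emph{$n$-representable} if it is the permanent of an $n\times n$ matrix whose $i$th row is a linear function of $v_i$ for $i\le a$, and whose other rows are constant. Let $\cR_n$ be the Zariski closure of the set of $n$-representable forms on given spaces. Membership in $\cR_n$ is preserved by linear substitutions in each argument. If a family of forms is polynomial in a parameter and lies in $\cR_n$ for all nonzero values, then it lies in $\cR_n$ at zero.

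\begin{lem}\label{lem:diag}
The form $U_{a,r}=\sum_{\lambda=0}^r\prod_{i=1}^az_{i\lambda}$ on $(K^{r+1})^a$ lies in $\cR_{a+r}$ if $\operatorname{char}K=0$, and in $\cR_{a+2r+1}$ if $\operatorname{char}K$ is odd.
\end{lem}
\begin{proof}
Let $V$ be the $a\times(a+r)$ matrix with rows $v_1,\dots,v_a$. Write $V_J$ for its submatrix on the columns $J$. For $\lambda\in[0,r]$ put $J_\lambda=[\lambda+1,\lambda+a]$. We first show that, for all $c_0,\dots,c_r\in K$, the form
\[
W_c(v_1,\dots,v_a)=\sum_{\lambda=0}^rc_\lambda\perm(V_{J_\lambda})
\]
lies in the stated set $\cR_n$.

\emph{Odd characteristic.} Name the columns of $V$ by $y_1,\dots,y_{a+r}$, and add columns $u_0,\dots,u_r$. Add the row $\sum_\lambda c_\lambda u_\lambda$. For each $l\in[1,r]$, add two rows with product $u_{l-1}y_l+u_ly_{l+a}$. Such rows exist by \eqref{eq:gadget}, since $y_l^2=y_{l+a}^2=0$. The matrix now has size $a+2r+1$.

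Consider the terms of the product of the added rows that contain $u_0\cdots u_r$. If the first added row supplies $u_\lambda$, then pair $l$ must supply $u_{l-1}$ for $l\le\lambda$ and $u_l$ for $l>\lambda$. So the coefficient of $u_0\cdots u_r$ is $\sum_\lambda c_\lambda\prod_{j\notin J_\lambda}y_j$, and the permanent is $W_c$.

\emph{Characteristic zero.} Let $\eta\ne0$, and let $\cL$ be any functional on the polynomials of degree at most $r$. Take $\gamma,\gamma'\in K^r$ from Lemma~\ref{lem:two}, and append to $V$ the $r$ rows $(\eta^j\gamma_l+\eta^{-j}\gamma'_l)_{j\in[1,a+r]}$. By Laplace expansion, the form
\begin{equation}\label{eq:lap}
\sum_{|J|=a}\cL(E_J)\perm(V_J),\qquad E_J(\tau)=\prod_{j\notin J}(\eta^j\tau+\eta^{-j}),
\end{equation}
is $(a+r)$-representable.

Let $m_\lambda=\lambda+(a+1)/2$ be the midpoint of $J_\lambda$, and put $\tau_\lambda=\eta^{-2m_\lambda}$. As a Laurent polynomial in $\eta$, the factor $\eta^j\tau_\lambda+\eta^{-j}$ has order $-m_\lambda-|j-m_\lambda|$. Its lowest coefficient is $1$ unless $j=m_\lambda$. Every element of $J_\lambda$ is strictly closer to $m_\lambda$ than every integer outside $J_\lambda$. Hence the order of $E_J(\tau_\lambda)$ is least exactly for $J=J_\lambda$, and the lowest coefficient is then $1$. Call this least order $-o_\lambda$, and choose
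\[
\cL(E)=\sum_{\lambda=0}^rc_\lambda\,\eta^{o_\lambda}E(\tau_\lambda).
\]
Then \eqref{eq:lap} is polynomial in $\eta$, and its value at $\eta=0$ is $W_c$.

\emph{From intervals to the diagonal.} In either characteristic, substitute
\[
c_\lambda=\varepsilon^{-a\lambda^2},\qquad v_i=\sum_{\nu=0}^r\varepsilon^{\nu^2}z_{i\nu}\,\be_{i+\nu}
\]
into $W_c$, where the $\be_j$ are the unit vectors and $\varepsilon\neq0$. A term of $\perm(V_{J_\lambda})$ comes from a bijection $i\mapsto i+\nu_i$ of $[1,a]$ onto $J_\lambda$. Such a bijection has $\sum_i\nu_i=a\lambda$. So the exponent of $\varepsilon$ in the corresponding term of $W_c$ is
\[
\sum_i\nu_i^2-a\lambda^2=\sum_i(\nu_i-\lambda)^2 .
\]
This is nonnegative, and it is zero exactly when every $\nu_i$ equals $\lambda$. The family is thus polynomial in $\varepsilon$, with value $U_{a,r}$ at $\varepsilon=0$.
\end{proof}

For an $a$-linear form $T$ on $(K^2)^a$, with basis $\be_0,\be_1$ of $K^2$, and for any $a$-linear form $U$, put
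\[
T\boxtimes U=\sum_{\kappa\in\{0,1\}^a}T(\be_{\kappa_1},\dots,\be_{\kappa_a})\,U(z_1^{\kappa_1},\dots,z_a^{\kappa_a}).
\]
Here $z_i^0$ and $z_i^1$ are two vectors of variables for the $i$th argument of $U$.

\begin{lem}\label{lem:kron}
If $T\in\cR_{n_1}$ and $U\in\cR_{n_2}$, then $\bdc(T\boxtimes U)\le\bdc(\perm_{n_1+n_2+a})$.
\end{lem}
\begin{proof}
The inequality is a closed condition on $(T,U)$, so we may assume that both forms are representable. After transposing, $T$ is the permanent of a matrix with columns $\phi_1(v_1),\dots,\phi_a(v_a)$ and $n_1-a$ constant columns, where each $\phi_i$ is linear. Replace column $i$ by two columns: $\phi_i(\be_1)$, named $y_i$, and $\phi_i(\be_0)$, named $y_i'$. This gives $n_1$ constant rows on a first group of $n_1+a$ columns.

On a second group of $n_2$ columns, let $\psi_1,\dots,\psi_a$ be the linear maps giving the variable rows for $U$. Take the $n_2-a$ constant rows for $U$. For each $i$, add the two rows of \eqref{eq:gadget} with $y=y_i$, $y'=y_i'$, $A=\psi_i(z_i^0)$ and $B=\psi_i(z_i^1)$. The resulting matrix has size $n_1+n_2+a$, and its entries are affine in the variables $z$.

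The first $n_1$ rows cover $n_1$ columns of the first group. By \eqref{eq:gadget}, each of the $a$ pairs of rows covers at most one more. So each pair covers exactly one, and the terms $(A^2-B^2)/4$ do not contribute. Pair $i$ therefore supplies $\psi_i(z_i^{\kappa_i})$ for some $\kappa_i\in\{0,1\}$, and leaves the column $\phi_i(\be_{\kappa_i})$ to the first $n_1$ rows. Summing over $\kappa$ shows that the permanent is $T\boxtimes U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Write $P=P_{\cL}$, and define
\[
T\bigl((\alpha_1,\beta_1),\dots,(\alpha_a,\beta_a)\bigr)=\cL\Bigl(\prod_i(\alpha_i\tau+\beta_i)\Bigr).
\]
In characteristic zero, $T\in\cR_a$ by Lemma~\ref{lem:two}. In odd characteristic, interpolation writes $\cL$ as a linear combination of $a+1$ evaluations. So $T$ arises from $U_{a,a}$ by linear substitutions, and $T\in\cR_{3a+1}$ by Lemma~\ref{lem:diag}.

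Now apply Lemma~\ref{lem:kron} with $U=U_{a,r}$. The size of the permanent is $a+(a+r)+a=3a+r$ in characteristic zero, and $(3a+1)+(a+2r+1)+a=5a+2r+2$ in odd characteristic. Any larger size also works, by adding an identity block. Finally,
\[
T\boxtimes U_{a,r}=\sum_{\lambda=0}^rT\bigl((z^0_{1\lambda},z^1_{1\lambda}),\dots,(z^0_{a\lambda},z^1_{a\lambda})\bigr).
\]
For $\lambda\ge1$, setting all $z^0_{i\lambda}=1$ turns the summand into a copy of $P$. For $\lambda=0$, choose constant vectors with $T(w_1,\dots,w_a)=1$, and substitute $(tw_1,w_2,\dots,w_a)$. This turns the summand into $t$.
\end{proof}

\subsection{The explicit bounds}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Let $a,r\ge2$ satisfy the condition of Proposition~\ref{prop:sum}, with $a-1\ne0$ in $K$. Take $P$ from Lemma~\ref{lem:P}, and put $f=P(Z_1)+\dots+P(Z_r)$. This polynomial has $N=ar$ variables. We have $\der(a)\ge a!/3$ and $a!\ge\sqrt{2\pi a}\,(a/\ee)^a$. So \eqref{eq:mult} gives
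\[
\gdeg(f)\ge\der(a)^r\ge\Bigl(\frac a\ee\Bigr)^{ar}\Bigl(\frac{2\pi a}9\Bigr)^{r/2}\ge\Bigl(\frac a\ee\Bigr)^{N+1}.
\]
By Propositions~\ref{prop:sum} and~\ref{prop:count},
\begin{equation}\label{eq:final}
\bdc(\perm_d)\ge\bdc(t+f)>\frac{a^2r}{4\ee^2}.
\end{equation}
It remains to choose $a$ and $r$. We use $d\ge100$ and $4\ee^2<29.557$.

In characteristic zero, take an integer $a=2d/9+\theta$ with $|\theta|\le1/2$, and put $r=d-3a$. Then $a,r\ge2$ and
\[
a^2r=\frac{4d^3}{243}-d\theta^2-3\theta^3\ge\frac{4d^3}{243}-\frac d4-\frac38\ge0.01643\,d^3 .
\]
Since $0.01643\cdot1800>29.557$, the first bound follows from \eqref{eq:final}.

In odd characteristic, put $d'=d-3\ge0.97d$. Among two consecutive integers, at least one is not $1$ in $K$. So we can take an integer $a=2d'/15+\theta$ with $|\theta|\le1$ and $a-1\ne0$ in $K$. Put $r=\lfloor(d-5a-2)/2\rfloor\ge(d'-5a)/2$. Then $a,r\ge2$ and
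\[
2a^2r\ge a^2(d'-5a)=\frac{4d'^3}{675}-d'\theta^2-5\theta^3\ge\frac{4(0.97d)^3}{675}-d-2\ge0.0053\,d^3 .
\]
Since $0.0053\cdot12000>2\cdot29.557$, the second bound follows from \eqref{eq:final}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The field $K$ is again arbitrary. Let $\Lambda_c$ be the $n\times n$ diagonal matrix whose first $c$ diagonal entries are $0$ and whose other diagonal entries are $1$. We start from the normal form of~\cite[Lemma 5.1]{Yabe}, keeping track of the corank.

\begin{lem}\label{lem:normal}
Let $n=\dc(p)$, and let $x_0$ be a zero of $p$ of multiplicity $\mu$. There are $c\in[1,\mu]$ and an $n\times n$ matrix $L$ of linear forms such that $\det(\Lambda_c+L)$ is a nonzero constant multiple of $p_{x_0}$.
\end{lem}
\begin{proof}
Let $p=\det Q$ with $Q$ affine of size $n$. The matrix $Q(x_0)$ has corank $c\ge1$, so $SQ(x_0)S'=\Lambda_c$ for some invertible constant matrices $S,S'$. Put $L=SQ(x+x_0)S'-\Lambda_c$. The first $c$ rows of $\Lambda_c+L$ have no constant terms. Hence every monomial of the determinant has degree at least $c$, and so $c\le\mu$.
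\end{proof}

The theorem rests on the following identity, which we prove at the end of this section.

\begin{prop}\label{prop:key}
Let $A=\Lambda_c+L$, where $c\ge1$ and $L$ is a matrix of linear forms. Let $C_i$ be the cofactor of $A$ at position $(i,1)$. For every $k\ge1$ there are forms $f_1,\dots,f_n\in K[x]^{(k)}$ and $q_{ij}\in K[x]^{(j)}$ such that
\begin{equation}\label{eq:key}
\det A=\sum_{i=1}^nC_if_i+\sum_{i=1}^cC_i\sum_{j=1}^{k-1}q_{ij}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A=\Lambda_c+L$ from Lemma~\ref{lem:normal}. Nonzero constant factors affect neither ideals nor bi-polynomial ranks, so we may assume $\det A=p_{x_0}$.

(i) If $\mu>2k$, then $p_{x_0}^{(2k)}=0$ and there is nothing to prove. Otherwise $c\le\mu=\min\{\mu,2k\}$. By \eqref{eq:key}, $p_{x_0}$ lies in the ideal generated by the $f_i$ and the $q_{ij}$. This ideal is homogeneous, so it contains $p_{x_0}^{(2k)}$. Lemma~\ref{lem:ideal} gives
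\[
\brank(p_{x_0}^{(2k)})\le n+c\sum_{j=1}^{k-1}s_{k-j}=\dc(p)+c\,\sigma_k .
\]

(ii) Now $c=1$, so $C_1$ has constant term $1$. For $j<k$, the part of degree $j$ of \eqref{eq:key} reads
\[
p_{x_0}^{(j)}=q_{1j}+\sum_{l=1}^{j-1}C_1^{(j-l)}q_{1l},
\]
where $C_1^{(j-l)}$ is the part of degree $j-l$ of $C_1$. By induction on $j$, the ideals $(q_{11},\dots,q_{1,k-1})$ and $(p_{x_0}^{(1)},\dots,p_{x_0}^{(k-1)})$ are equal. Modulo this ideal, the part of degree $2k$ of \eqref{eq:key} shows that $p_{x_0}^{(2k)}$ is congruent to $F=\sum_{i=1}^nC_i^{(k)}f_i$. Clearly $\brank(F)\le n=\dc(p)$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:key}}

We construct an approximate kernel vector of $A$, one degree at a time. Write $\Lambda=\Lambda_c$, and let $v_0$ be the first unit vector, so that $\Lambda v_0=0$. For $j\ge1$ put
\[
w_j=Lv_{j-1},\qquad v_j=-\Lambda w_j .
\]
The entries of $w_j$ and $v_j$ are forms of degree $j$. Let $v=v_0+\dots+v_{k-1}$. Since $\Lambda^2=\Lambda$, we have $\Lambda v_j=-\Lambda w_j$ for $j\ge1$. Therefore
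\[
Av=\sum_{j=1}^{k}w_j-\sum_{j=1}^{k-1}\Lambda w_j=w_k+\sum_{j=1}^{k-1}(I-\Lambda)w_j .
\]
Let $f_i$ be the $i$th entry of $w_k$, and let $q_{ij}$ be the $i$th entry of $w_j$ for $i\le c$ and $j<k$. The matrix $I-\Lambda$ keeps the first $c$ entries of a vector and erases the rest. So $(Av)_i=f_i+\sum_{j<k}q_{ij}$ for $i\le c$, and $(Av)_i=f_i$ for $i>c$.

For $j\ge1$ the vector $v_j$ lies in the image of $\Lambda$, so its first entry is $0$. Hence the first entry of $v$ is $1$. The first entry of the identity $(\det A)\,v=\operatorname{adj}(A)\,Av$ now reads $\det A=\sum_iC_i(Av)_i$, which is \eqref{eq:key}. \qed

\begin{thebibliography}{99}
\bibitem{Bar} A.~Barvinok. Two algorithmic results for the traveling salesman problem. \emph{Math. Oper. Res.} 21 (1996), 65--84.
\bibitem{CCL} J.-Y.~Cai, X.~Chen and D.~Li. Quadratic lower bound for permanent vs.\ determinant in any characteristic. \emph{Comput. Complexity} 19 (2010), 37--56.
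\bibitem{CKV} A.~Chatterjee, M.~Kumar and B.~L.~Volk. Determinants vs.\ algebraic branching programs. \emph{Proc. ITCS}, 2024.
\bibitem{Ful} W.~Fulton. \emph{Intersection Theory}, 2nd edition. Springer, 1998.
\bibitem{GGIL} F.~Gesmundo, P.~Ghosal, C.~Ikenmeyer and V.~Lysikov. Degree-restricted strength decompositions and algebraic branching programs. arXiv:2205.02149.
\bibitem{IL} C.~Ikenmeyer and J.~M.~Landsberg. On the complexity of the permanent in various computational models. arXiv:1610.00159.
\bibitem{Ju} J.-H.~Ju. Lower bounds for determinantal complexity via affine linear subspaces and Hessian rank loci. arXiv:2612.16495.
\bibitem{KV} M.~Kumar and B.~L.~Volk. A quadratic lower bound on determinantal complexity. arXiv:2609.34462.
\bibitem{LMR} J.~M.~Landsberg, L.~Manivel and N.~Ressayre. Hypersurfaces with degenerate duals and the geometric complexity theory program. \emph{Comment. Math. Helv.} 88 (2013), 469--484.
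\bibitem{MM} R.~McKelvey and A.~McLennan. The maximal number of regular totally mixed Nash equilibria. \emph{J. Econom. Theory} 72 (1997), 411--425.
\bibitem{MR} T.~Mignon and N.~Ressayre. A quadratic bound for the determinant and permanent problem. \emph{Int. Math. Res. Not.} 2004, no.~79, 4241--4253.
\bibitem{OAI} OpenAI. A cubic lower bound for border determinantal complexity of the permanent. Preprint, September 24, 2026, github.com/openai/math.
\bibitem{OAI2} OpenAI. Circuit lower bounds for Hamiltonian cycle and the permanent. Preprint, November 24, 2026.
\bibitem{ShSum} K.~Sheshadri. A fully Lean-verified quadratic lower bound on the border determinantal complexity of $x_1^n+\dots+x_n^n$ over $\mathbb C$, including the symmetric and exact models. arXiv:2606.13628.
\bibitem{ShCeil} K.~Sheshadri. Conormal lower bounds for determinantal complexity: Fermat slices, tight bounds, and a ceiling. arXiv:2606.15970.
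\bibitem{ShOdd} K.~Sheshadri. Cubic lower bounds for the permanent in odd characteristic, for Pfaffian representations, and for polynomial entries. arXiv:2610.40484.
\bibitem{Str} V.~Strassen. Relative bilinear complexity and matrix multiplication. \emph{J. Reine Angew. Math.} 375/376 (1987), 406--443.
\bibitem{Val} L.~G.~Valiant. Completeness classes in algebra. \emph{Proc. 11th STOC}, 1979, 249--261.
\bibitem{Yabe} A.~Yabe. Bi-polynomial rank and determinantal complexity. arXiv:1504.00151.
\end{thebibliography}

\end{document}
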